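# New bounds for 10-cycles in the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Turán density of $C_{10}$ in the hypercube satisfies $6/47\le\pi(C_{10})\le 1/4$. The best previous bounds were $1/8$ and $0.36577$. This answers two questions of Pejić. The upper bound follows from a theorem on theta graphs that is sharp up to an additive constant whenever there are at least three legs.

## 1. Introduction

The hypercube $Q_n$ has the subsets of $[n]$ as vertices. Two sets are adjacent if they differ in one element, the *direction* of the edge. Let $\mathrm{ex}(Q_n,H)$ be the largest number of edges in an $H$-free subgraph of $Q_n$. Averaging over subcubes shows that $\mathrm{ex}(Q_n,H)/e(Q_n)$ is non-increasing in $n$. Its limit $\pi(H)$ is the *Turán density* of $H$ in the hypercube.

### Previous results

The cycles $C_4$ and $C_6$ have positive Turán density, and Conder [5] proved $\pi(C_6)\ge 1/3$. The cycle $C_8$ and all even cycles of length at least $12$ have density zero [4, 6, 8]. For the remaining cycle $C_{10}$, the following bounds were known.

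- Axenovich and Martin [1] proved $\pi(C_{10})\le 1/\sqrt2$.
- Axenovich, Martin and Winter [2, Theorem 4] proved $\mathrm{ex}(Q_n,C_{10})=\Omega\big(e(Q_n)/(\log n)^{\log_2 3}\big)$.
- Grebennikov and Marciano [9] adapted a construction of Ellis, Ivan and Leader [7] to prove $\pi(C_{10})>0$. The corrected version of their paper gives $\pi(C_{10})>0.036$.
- Pejić [10] proved $1/8\le\pi(C_{10})\le\pi(C_6)$. With Baber's bound for $C_6$ [3], this gives the best previous estimates:
$$1/8\le \pi(C_{10})\le 0.36577.$$

Pejić asked whether $\pi(C_{10})=1/8$, and whether $\pi(C_{10})=\pi(C_6)$.

### New results

We improve both bounds and answer both questions in the negative.

**Theorem 1.** *For every $n\ge1$,*
$$\frac{6}{47}\,e(Q_n)\le \mathrm{ex}(Q_n,C_{10})\le\Big(\frac14+\frac{10^4}{n}\Big)e(Q_n).$$
*In particular,*
$$\frac18<\frac{6}{47}\le\pi(C_{10})\le\frac14<\frac13\le\pi(C_6).$$

Here $6/47=0.1276\ldots$. The exact value of $\pi(C_{10})$ remains open.

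The upper bound holds in a stronger form, which applies to subgraphs with any number of vertices. Let $\Theta_t$ consist of $t$ internally disjoint paths of length five with the same two ends, so that $\Theta_2=C_{10}$.

**Theorem 2.** *For $t\ge2$, every $\Theta_t$-free subgraph of $Q_n$ has average degree at most $n/4+5000t$. For $t\ge 3$ and $n\ge3$, some $\Theta_t$-free subgraph of $Q_n$ has average degree greater than $n/4$.*

Section 2 proves the upper bounds, Section 3 proves the second part of Theorem 2, and Section 4 proves the lower bound in Theorem 1. Section 5 is a short complement that answers a question on subdivisions from [2]. The proofs of Theorems 1 and 2 are self-contained.

## 2. The upper bound

Write $v+a$ for the vertex obtained from $v$ by changing coordinate $a$. A walk is determined by its first vertex and its sequence of directions. Walks may repeat vertices and edges.

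**Lemma 3.** *Let $t\ge2$, and let $G\subseteq Q_n$ be a $\Theta_t$-free graph with $N$ vertices. Then $G$ has*

1. *at most $4tNn^2$ walks with a direction sequence of the form $(a,b,c,a,b)$;*
2. *at most $4tNn^3$ walks with a direction sequence of the form $(a,x,y,z,a)$.*

*Different letters are allowed to denote the same direction.*

*Proof.* (1) At most $3Nn^2$ of these walks have two of $a,b,c$ equal. To count the others, fix the first vertex $v$ and the direction $c$. Each such walk is a path from $v$ to $v+c$ with interior vertices
$$v+a,\qquad v+a+b,\qquad v+a+b+c,\qquad v+b+c.$$
Each interior vertex differs from $v$ in coordinate $a$ or $b$. Hence paths with disjoint pairs $\{a,b\}$ are internally disjoint.

A maximal family of disjoint pairs that occur therefore has at most $t-1$ members, and every pair that occurs meets its union. This leaves at most $4(t-1)n$ ordered pairs $(a,b)$. The total number of walks is at most $(4t-1)Nn^2$.

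(2) At most $6Nn^3$ of these walks have two of $a,x,y,z$ equal. To count the others, fix the first vertex $v$ and the triple $(x,y,z)$. Each such walk is a path from $v$ to $v+x+y+z$. Outside $\{x,y,z\}$, its interior vertices differ from $v$ exactly in coordinate $a$.

Different values of $a$ thus give internally disjoint paths, so at most $t-1$ values occur. The total is at most $(t+5)Nn^3\le4tNn^3$. ∎

**Proof of the upper bound in Theorem 2.** Let $G\subseteq Q_n$ be $\Theta_t$-free with average degree greater than $n/4$. Replace $G$ by a subgraph of largest average degree. Let it have $N$ vertices, $m$ edges and average degree $\bar d=2m/N$. Deleting a vertex cannot increase the average degree, so the minimum degree satisfies
$$\delta\ge \bar d/2>n/8 .$$

Let $D(v)$ be the set of directions of the edges of $G$ at $v$, and let $d(v)=|D(v)|$. For $a\in[n]$ and $v\in V(G)$, put
$$\Gamma_a(v)=\{u: uv\in E(G),\ a\in D(u)\},\qquad 
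\varphi_a(v)=\frac1{d(v)}\sum_{u\in\Gamma_a(v)}\frac1{\sqrt{d(u)}}.$$
We bound the following quantity from both sides:
$$\Sigma=\sum_{a\in[n]}\sum_{vw\in E(G)}\big(\varphi_a(v)+\varphi_a(w)\big)^2
=\sum_{a,v}d(v)\varphi_a(v)^2+2\sum_a\sum_{vw\in E(G)}\varphi_a(v)\varphi_a(w).$$

*A lower bound.* A vertex $u$ lies in $\Gamma_a(v)$ for exactly $d(u)^2$ pairs $(a,v)$. By convexity,
$$\sum_a\sum_{vw\in E(G)}\big(\varphi_a(v)+\varphi_a(w)\big)=\sum_{a,v}d(v)\varphi_a(v)=\sum_u d(u)^{3/2}\ge N\bar d^{\,3/2}.$$
The sum on the left has $nm$ terms, so Cauchy–Schwarz gives
$$\Sigma\ge\frac{N^2\bar d^{\,3}}{nm}=\frac{2N\bar d^{\,2}}{n}.\tag{1}$$

*The square terms.* Give each walk $v_0v_1v_2v_3$ in $G$ the weight $1/(d(v_1)d(v_2))$. The total weight of all these walks is $2m$. If the directions of the walk are $(a,b,c)$, call it *forward* if $a\in D(v_3)$, and *backward* if $c\in D(v_0)$.

Reversal preserves weights and exchanges forward and backward walks. So the two families have the same total weight $W$. A walk in both families is the middle part of a walk with directions $(c,a,b,c,a)$. By Lemma 3(1),
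$$2W\le 2m+4tNn^2/\delta^2.$$

A forward walk is specified by its first direction $a$, the vertex $v=v_2$, and two vertices $v_1,v_3\in\Gamma_a(v)$. By Cauchy–Schwarz,
$$\sum_{a,v}d(v)\varphi_a(v)^2\le\sum_{a,v}\frac{|\Gamma_a(v)|}{d(v)}\sum_{u\in\Gamma_a(v)}\frac1{d(u)}=W\le m+128\,tN.\tag{2}$$

*The cross terms.* We have $\varphi_a(v)\le|\Gamma_a(v)|\,\delta^{-3/2}$. Choose a direction $a$, an oriented edge $(v,w)$, and vertices $u\in\Gamma_a(v)$ and $u'\in\Gamma_a(w)$. These choices give the walk
$$u+a,\ u,\ v,\ w,\ u',\ u'+a,$$
and different choices give different walks. By Lemma 3(2),
$$2\sum_a\sum_{vw\in E(G)}\varphi_a(v)\varphi_a(w)\le \frac{4tNn^3}{\delta^3}\le2048\,tN.\tag{3}$$

Combining (1), (2) and (3) gives $2\bar d^{\,2}/n\le \bar d/2+2176t$. Since $\bar d>n/4$,
$$\bar d\le \frac n4+\frac{1088\,tn}{\bar d}<\frac n4+5000t. \qquad ∎$$

Taking $t=2$ and a spanning subgraph of $Q_n$ proves the upper bound in Theorem 1.

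## 3. Matrices and 10-cycles in a layer

Fix $2\le r\le n$. Let $L=L_r$ be the subgraph of $Q_n$ induced by the $(r-1)$-sets, called *lower* vertices, and the $r$-sets, called *upper* vertices. The letter $S$ always denotes a lower vertex and $T$ an upper vertex.

For an $r\times n$ matrix $Z$, let $Z^-$ consist of its first $r-1$ rows. A subscript $U\subseteq[n]$ means restriction to the columns in $U$. Define
$$X(Z)=\{S: Z^-_S\text{ is invertible}\}\cup\{T: Z_T\text{ is invertible}\}.$$

Over $\mathbb F_2$, the induced graph $L[X(Z)]$ is the one used by Grebennikov and Marciano [9]. Part (a) of the next lemma is due to Pejić [10], and our proof largely follows his. The five types of 10-cycle in the proof were listed in [2].

**Lemma 4.**

(a) *Over $\mathbb F_3$, the graph $L[X(Z)]$ is the union of two $C_{10}$-free graphs.*

(b) *Over $\mathbb F_2$, the graph $L[X(Z)]$ is $\Theta_3$-free.*

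*Proof.* Let $u_j$ be the $j$th column of $Z$, and let $z=\pm(0,\dots,0,1)^{\mathsf T}$. For $S\in X(Z)$, the vectors $z$ and $u_i$ $(i\in S)$ form a basis. Let $G_z$ consist of the edges $\{S,S\cup\{j\}\}$ of $L[X(Z)]$ for which
$$z-u_j\in\operatorname{span}\{u_i:i\in S\}.\tag{4}$$
Over either field, $L[X(Z)]=G_z\cup G_{-z}$. Over $\mathbb F_2$ these two graphs coincide.

List the elements of an upper vertex in some order. We transport this list along a walk in $L$: a removed element leaves a gap, and the next added element fills the gap. Going once round a cycle permutes the list. Call the cycle *positive* or *negative* according to the sign of this permutation. Changing the starting vertex, the initial order or the orientation conjugates or inverts the permutation, so the sign is well defined.

**Claim 1.** *Over $\mathbb F_3$, the graph $G_z$ has no negative cycle.*

By (4), a removed column and the column replacing it differ by a combination of the other columns. Transport therefore preserves the determinant of the listed columns. This determinant is nonzero and $-1\ne1$, so the permutation is even.

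**Claim 2.** *Over either field, $G_z$ has no positive 10-cycle.*

Let $T_0,S_0,T_1,S_1,\dots,T_4,S_4$ be a 10-cycle in $G_z$, with indices in $\mathbb Z_5$. Its steps alternate between removals and additions, and so do the uses of any one direction. Successive uses of a direction are thus an odd number of steps apart. This number is at least three, since a cycle does not backtrack. Four uses would require twelve steps, so there are five directions, each removed once and added once.

Rename these directions $0,\dots,4$ so that $S_i=T_i\setminus\{i\}$. The element added to $S_i$ is neither $i$ nor $i+1$. It is therefore $\sigma(i)+3$, where $\sigma$ is a permutation of $\mathbb Z_5$ with $\sigma(i)-i\in\{-1,0,1\}$.

Such a permutation is a rotation by $\pm1$ or a product of disjoint transpositions of cyclically adjacent elements. Up to a shift of indices there are five cases. The table shows the transported lists, omitting the elements common to all vertices of the cycle.

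| $\sigma$ | $T_0\to T_1\to T_2\to T_3\to T_4\to T_0$ | sign |
|---|---|---|
| $i\mapsto i-1$ | $01\to21\to23\to43\to40\to10$ | $-$ |
| $i\mapsto i+1$ | $0123\to4123\to4023\to4013\to4012\to3012$ | $-$ |
| $(0\,1)$ | $012\to412\to432\to430\to410\to210$ | $-$ |
| $(0\,1)(2\,3)$ | $012\to412\to432\to431\to401\to201$ | $+$ |
| identity | $012\to312\to342\to340\to140\to120$ | $+$ |

We exclude the last two cases. Work modulo the span of the columns of the omitted elements, so that the space has dimension three. By (4), when $z$ is expanded in the basis given by $T_i$, the directions of both cycle edges at $T_i$ have coefficient $1$.

In the fourth case, $T_2$ and $T_3$ give
$$z=u_2+u_3+\lambda u_4=u_1+u_3+\mu u_4.$$
Then $u_1,u_2,u_4$ are dependent, although $T_1$ gives a basis.

In the fifth case, $z=u_i+\lambda_iu_{i+1}+u_{i+2}$ for all $i$. Modulo $z$, the five vectors $u_i$ lie in a plane, and consecutive ones are independent. The plane has at most four one-dimensional subspaces. So two non-consecutive vectors are proportional modulo $z$, and by symmetry we may take them to be $u_0$ and $u_2$.

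It follows that $z\in\operatorname{span}(u_0,u_2)$, so $\lambda_0=0$ and $z=u_0+u_2$. Comparing with $z=u_2+\lambda_2u_3+u_4$ shows that $u_3,u_4,u_0$ are dependent, although $T_3$ gives a basis. This proves Claim 2.

The two claims prove (a). For (b), suppose that three internally disjoint paths of length five have the same ends. One end is an upper vertex $T$ and the other is a lower vertex $S$. Transport a fixed list of $T$ along each path. This gives three orderings of the elements of $S$ together with the gap. Two of them differ by an even permutation, so the corresponding paths form a positive 10-cycle. This contradicts Claim 2. ∎

**Proof of the second part of Theorem 2.** Take $r=\lceil n/2\rceil$ and a uniformly random $Z$ over $\mathbb F_2$. Let $q>0$ be the probability that a given lower vertex lies in $X(Z)$. A given upper vertex lies in $X(Z)$ with probability $(1-2^{-r})q<q$. Both ends of a given edge lie in $X(Z)$ with probability $q/2$. Hence
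$$\mathbb E\Big[\,2e(L[X(Z)])-\frac{e(L)}{|V(L)|}\,|X(Z)|\,\Big]>0 .$$
For some $Z$, the graph $L[X(Z)]$ therefore has average degree greater than
$$\frac{e(L)}{|V(L)|}=\frac{r(n+1-r)}{n+1}>\frac n4.$$
By Lemma 4(b), it is $\Theta_t$-free for every $t\ge3$. ∎

## 4. The lower bound

In this section all matrices are over $\mathbb F_3$. Call a set of vertices of $L$ *good* if it is contained in $X(Z)$ for some $Z$. Given a partition of $V(L)$ into good sets, Lemma 4(a) lets us keep at least half of the edges inside each part and obtain a $C_{10}$-free graph.

Pejić's construction amounts to repeatedly removing an independent random set $X(M)$. This places asymptotically half of the edges inside parts. We use the same scheme of repeated rounds. The new step is to remove, in each round, further good sets built from the *singular* submatrices of $M$.

### 4.1 The pieces

Let $M$ and $B$ be $r\times n$ matrices, and let $Y=\{y\in\mathbb F_3^r:y_r=0\}$. We regard right null vectors of $M_U$ or $M_U^-$ as vectors in $\mathbb F_3^n$ supported on $U$. We regard left null vectors of $M^-_U$ as elements of $Y$.

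Each vertex has an associated square matrix: $M_S^-$ for a lower vertex $S$, and $M_T$ for an upper vertex $T$. Call a vertex *marked* if this matrix has corank one and its nonzero left and right null vectors $y,c$ satisfy
$$y^{\mathsf T}Bc\ne0.$$
The vectors $y$ and $c$ are unique up to sign, so the condition is well defined.

We define three kinds of *pieces*.

- The piece $P$ is $X(M)$.
- For each nonzero $y\in Y$, up to sign, the piece $R_y$ consists of
  - the lower vertices $S$ with $y^{\mathsf T}M_S=0$ and $\operatorname{rank}M_S=r-1$;
  - the marked upper vertices $T$ with $y^{\mathsf T}M_T=0$.
- For each nonzero $c\in\ker M$, up to sign, the piece $K_c$ consists of
  - the upper vertices $T\supseteq\operatorname{supp}c$ with $\operatorname{rank}M^-_T=r-1$;
  - the marked lower vertices $S\supseteq \operatorname{supp}c$.

**Lemma 5.** *The pieces are pairwise disjoint, and each piece is good.*

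*Proof.* For a lower vertex in $P$, $R_y$ or $K_c$, the pair $(\operatorname{rank}M_S^-,\operatorname{rank}M_S)$ is respectively
$$(r-1,r-1),\qquad(r-2,r-1),\qquad(r-2,r-2).$$
For an upper vertex in $P$, $R_y$ or $K_c$, the pair $(\operatorname{rank}M_T^-,\operatorname{rank}M_T)$ is respectively
$$(r-1,r),\qquad(r-2,r-1),\qquad(r-1,r-1).$$
So pieces of different kinds are disjoint. If $U\in R_y$, then $y$ spans the left kernel of $M_U$. If $U\in K_c$, then $c$ spans the right kernel of $M_U^-$. So different pieces of the same kind are disjoint too.

The piece $P$ is good by definition.

*The piece $R_y$.* Choose an $(r-1)\times r$ matrix $J$ that is injective on the hyperplane $\{x:y^{\mathsf T}x=0\}$, and put
$$Z=\begin{pmatrix}JM\\ y^{\mathsf T}B\end{pmatrix}.$$
For $U\in R_y$, the columns of $M_U$ lie in this hyperplane, so $\ker Z_U^-=\ker M_U$. If $U$ is lower, this kernel is zero, and $Z_U^-$ is invertible. If $U$ is upper, the kernel is spanned by a vector $c$ with $y^{\mathsf T}Bc\neq0$, and $Z_U$ is invertible. Thus $R_y\subseteq X(Z)$.

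*The piece $K_c$.* Choose $f\in\mathbb F_3^n$ with $f^{\mathsf T}c=1$, and put
$$Z=\begin{pmatrix}M^-+(B^-c)f^{\mathsf T}\\ f^{\mathsf T}\end{pmatrix}.$$
Let $T\in K_c$, and let $x$ be supported on $T$ with $Zx=0$. Then $f^{\mathsf T}x=0$, and hence $M^-x=0$. So $x$ is a multiple of $c$, and $f^{\mathsf T}x=0$ forces $x=0$.

Let $S\in K_c$, and let $x$ be supported on $S$ with $Z^-x=0$. Multiplying by the left null vector $y$ of $M^-_S$ gives $(y^{\mathsf T}Bc)(f^{\mathsf T}x)=0$. Since $S$ is marked, $f^{\mathsf T}x=0$, and $x=0$ follows as before. Thus $K_c\subseteq X(Z)$. ∎

### 4.2 One random round

Choose $M$ and $B$ independently and uniformly at random. Call a vertex *covered* if it lies in a piece. Given $M$, a vertex whose square matrix has corank one is marked with probability $2/3$.

Let $p=\prod_{i=1}^{r-1}(1-3^{-i})$ be the probability that a uniform $(r-1)\times(r-1)$ matrix is invertible. Below, $o(1)$ denotes a quantity that depends only on $r$ and tends to $0$ as $r\to\infty$.

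**Lemma 6.** *For every edge $ST$ of $L$,*
$$\Pr(S,T\text{ lie in the same piece})=\Big(\frac{24}{27}+o(1)\Big)p,$$
$$\Pr(S\text{ or }T\text{ is covered})=\Big(\frac{47}{27}+o(1)\Big)p.$$

*Proof.* A $k\times k$ matrix of corank one is specified by its kernel, its image, and an isomorphism between two spaces of dimension $k-1$. There are therefore $\big((3^k-1)/2\big)^2|GL_{k-1}(\mathbb F_3)|$ such matrices. Since $|GL_k(\mathbb F_3)|=(3^k-1)3^{k-1}|GL_{k-1}(\mathbb F_3)|$, a uniform $k\times k$ matrix satisfies
$$\Pr(\text{corank one})=\tfrac34(1-3^{-k})\Pr(\text{invertible}).\tag{5}$$

Order the columns of $M_T$ with those of $S$ first, and write
$$M_T=\begin{pmatrix}A&u\\ v^{\mathsf T}&s\end{pmatrix},\qquad A=M^-_S.$$
If $A$ has corank at least two, then $S$ is not covered.

Suppose that $A$ is invertible, which has probability $p$. Then $S\in P$ and $M_T^-$ has rank $r-1$. With conditional probability $2/3$, the matrix $M_T$ is invertible and $T\in P$. Otherwise $T$ lies in some $K_c$. In either case both ends are covered.

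Suppose now that $A$ has corank one. By (5), this has probability $p_1=(3/4+o(1))p$. Let $y$ and $c$ be nonzero left and right null vectors of $A$, and put
$$\xi=y^{\mathsf T}u,\qquad \eta=v^{\mathsf T}c,$$
omitting the padded zeros of $y$ and $c$. Given $A$, the values $\xi$ and $\eta$ are independent and uniform in $\mathbb F_3$.

If $\eta\ne0$, then $M_S$ has rank $r-1$ and $S\in R_y$. If $\eta=0$, then $c\in\ker M$, and $S$ is covered exactly when it is marked, in which case $S\in K_c$. There are four cases.

1. *$\eta\ne0$ and $\xi\ne0$, with probability $4/9$.* The last column of $M_T$ is outside the span of the others, since $y$ annihilates the others but not it. So $T\in P$. Both ends are covered, by different pieces.

2. *$\eta\ne0$ and $\xi=0$, with probability $2/9$.* Here $M_T$ has rank $r-1$ and left null vector $y$. With probability $2/3$, the vertex $T$ is marked and both ends lie in $R_y$. Otherwise $T$ is not covered.

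3. *$\eta=0$ and $\xi\ne0$, with probability $2/9$.* Here $M_T^-$ has rank $r-1$, so $T\in K_c$. With probability $2/3$, the vertex $S$ is marked and both ends lie in $K_c$. Otherwise $S$ is not covered.

4. *$\eta=\xi=0$, with probability $1/9$.* Here $u$ is in the column space of $A$, and $v^{\mathsf T}$ is in its row space. For one value of $s$, the matrix $M_T$ has rank $r-2$ and $T$ is not covered. For the other two values it has rank $r-1$, with the same null vectors $y,c$ as $A$. Then $S$ and $T$ are marked under the same condition $y^{\mathsf T}Bc\ne0$. So both ends are covered with probability $\frac23\cdot\frac23$, and they lie in the different pieces $K_c$ and $R_y$.

Adding these contributions gives
$$\begin{aligned}
\Pr(\text{same piece})&=\tfrac23p+\big(\tfrac4{27}+\tfrac4{27}\big)p_1=\big(\tfrac{24}{27}+o(1)\big)p,\\
\Pr(\text{both covered})&=p+\big(\tfrac49+\tfrac4{27}+\tfrac4{27}+\tfrac4{81}\big)p_1=\big(\tfrac{43}{27}+o(1)\big)p,\\
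\Pr(S\text{ covered})&=p+\big(\tfrac23+\tfrac13\cdot\tfrac23\big)p_1=\big(\tfrac53+o(1)\big)p.
\end{aligned}$$

It remains to find the probability that $T$ is covered. The matrix $M_T$ is invertible with probability $(1-3^{-r})p$. By (5), it has corank one with probability $(3/4+o(1))p$. For larger corank, $T$ is not covered.

Given corank one, the left kernel of $M_T$ is a uniformly random line. With probability $2/3+o(1)$ this line is not contained in $Y$. Then $M_T^-$ has rank $r-1$, and $T$ lies in some $K_c$. If the line is contained in $Y$, then $T$ is covered exactly when it is marked. Hence
$$\Pr(T\text{ covered})=\Big(1+\tfrac34\big(\tfrac23+\tfrac13\cdot\tfrac23\big)+o(1)\Big)p=\big(\tfrac53+o(1)\big)p.$$
Inclusion–exclusion finishes the proof, since $\frac53+\frac53-\frac{43}{27}=\frac{47}{27}$. ∎

Case 4 is the source of the improvement. Without its contribution, the ratio of the two probabilities in Lemma 6 would tend to $24/48=1/2$.

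### 4.3 Proof of the lower bound in Theorem 1

Repeat the experiment of Section 4.2 independently in rounds $1,2,\dots$. Almost surely every vertex of $L_r$ is covered in some round. Label each vertex by the first round in which it is covered, together with the piece that contains it in that round. By Lemma 5, the label classes partition $V(L_r)$ into good sets.

Consider an edge and the first round in which at least one of its ends is covered. The two ends receive the same label exactly when they lie in the same piece in that round. By Lemma 6, this has probability
$$\frac{\Pr(\text{same piece})}{\Pr(\text{at least one end covered})}=\frac{24}{47}+o(1).$$
Some partition into good sets therefore has at least this proportion of the edges inside its parts.

By Lemma 4(a), each part contains a $C_{10}$-free subgraph with at least half of its edges. These subgraphs are vertex-disjoint, so their union is a $C_{10}$-free subgraph of $L_r$ with at least $(12/47+o(1))\,e(L_r)$ edges.

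Finally, take the union of these graphs over all odd $r\ge3$. The layers involved are vertex-disjoint, so the union is $C_{10}$-free. Since $e(L_r)=n\binom{n-1}{r-1}$, the odd layers contain half of the edges of $Q_n$. For any fixed $r_0$, the layers with $r\le r_0$ contain a vanishing proportion of the edges as $n\to\infty$. Thus
$$\pi(C_{10})\ge\frac12\cdot\frac{12}{47}=\frac6{47}.$$
As $\mathrm{ex}(Q_n,C_{10})/e(Q_n)$ is non-increasing, the bound holds for every $n$. ∎

## 5. A complement on subdivisions

Let $T_{2k}(K_{t,t})$ be obtained from $K_{t,t}$ by inserting $2k$ vertices into each edge. Axenovich, Martin and Winter proved that it has Turán density zero when $k\ge4$ is even [2, Theorem 2]. They asked about $k=1,2,3$ [2, Question 1]. No restriction on $k$ is needed.

**Proposition 7.** *For all $k,t\ge1$, we have $\pi(T_{2k}(K_{t,t}))=0$.*

*Proof.* We use Conlon's theorem [6]: if $H$ embeds in a layer $L_r$ so that its upper vertices are the edges of an $r$-partite $r$-uniform hypergraph, then $\pi(H)=0$.

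Take distinct elements $x_i$, $y_{j,l}$ and $y'_{j,l}$ for $i,j\in[t]$ and $l\in[k]$. Let $U$ be the set of all $y_{j,l}$. Let $U_j$ be obtained from $U$ by replacing $y_{j,l}$ with $y'_{j,l}$ for every $l$. Use the sets $U\cup\{x_i\}$ and $U_j$ as branch vertices. Join $U\cup\{x_i\}$ to $U_j$ by the path of length $2k+1$ with directions
$$y_{j,1},\ y'_{j,1},\ \dots,\ y_{j,k},\ y'_{j,k},\ x_i .$$

Each interior vertex of this path contains $x_i$ and no other $x_{i'}$. It omits $y_{j,1}$ and no other $y_{j',1}$. So the paths are internally disjoint, and no interior vertex is a branch vertex.

All the paths lie in $L_{kt+1}$. Each upper vertex contains exactly one element of $\{x_1,\dots,x_t\}$ and exactly one element of each pair $\{y_{j,l},y'_{j,l}\}$. Conlon's theorem applies. ∎
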